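\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Barrier-free phase coexistence in Gallium nanoparticles over the whole range from melt to crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beam-controlled phase coexistence in Gallium nanoparticles is reversible only while a core of the old phase survives. We prove, within capillary theory, that a set of wall materials can enclose a particle free of this limitation if and only if one of them prefers the solid and another the liquid. The preferences may be arbitrarily weak and the crystal arbitrarily anisotropic. In the particles we construct, the solid fraction follows the excitation continuously from 0 to 100\%, and no metastable state exists at any temperature. For a particle with the volume of a 100 nm sphere we estimate that a complete transformation takes about 3 K and 0.13 pJ.
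\end{abstract}

\maketitle

A nanoparticle whose phase composition follows a weak beam is a natural active element for photonics. Pochon \emph{et al.} \cite{Pochon} controlled the coexisting phases of 100 nm gallium particles with electron pulses of 1 pJ per particle. A shell a few nanometres thick was enough to account for their signal. Reversibility was lost once the core had been consumed, and the particles then showed a hysteresis of about 100 K. Later work reached single particles \cite{Soares05} and used the hysteresis as a memory \cite{Soares07}. On sapphire, a solid core coexists with liquid gallium from 180 to 800 K, but persists throughout that range \cite{Losurdo}. Reversible partial melting has recently been found in alkane films \cite{Jin}.

Theory offers several clues. Competing walls can suppress a first-order transition in a slit \cite{ParryEvans}, and a sculpted or capped pore can fill continuously \cite{Rascon,Capped}. Cavities can retain crystal embryos \cite{Turnbull}, and a solid cap on a wetted disc grows smoothly until it is a hemisphere \cite{Greer}. Closest to our work, Milchev, M\"uller and Binder \cite{Milchev} showed by simulation and phenomenological theory that an Ising bi-pyramid with opposite surface fields can lose its spontaneous magnetization. We borrow their geometry. To our knowledge, these studies do not determine when a finite particle is free of barriers among \emph{all} configurations and at \emph{all} temperatures. Here we give a \emph{necessary} and \emph{sufficient} condition on the wall materials, and a family of particles that achieves this for any crystal anisotropy. The work is theoretical throughout.

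An electron beam heats the particle and may also destabilize the crystal by electronic excitation \cite{Pochon}. Both effects lower the free energy $\lambda$ gained per unit volume on freezing. For heating alone $\lambda=L(T_m-T)/T_m$, where $L$ is the latent heat per volume and $T_m$ the bulk melting point. We take $\lambda$ to be uniform for now and call it the drive.

The particle is a fixed bounded Lipschitz domain $\Omega$, whose wall may be a substrate, a matrix or a surface skin. The solid has a fixed crystal orientation and occupies any subset $E$ of finite perimeter. No symmetry or topology is imposed, and sets differing by zero volume are identified. The free energy is
\begin{equation}
F_\lambda(E)=\int_{I(E)}\tau(\nu)\,dA+\int_{W(E)}\sigma\,dA-\lambda|E| .
\label{F}
\end{equation}
Here $I(E)$ is the solid--liquid interface, with normal $\nu$ pointing into the liquid, and $W(E)$ is the part of the wall touched by solid. The tension $\tau$ is positive and even, and its homogeneous extension is convex. Facets are allowed, and $\tau_0$ denotes its least value on unit vectors. The wall, with outward normal $n$, prefers the liquid where $\sigma>0$ and the solid where $\sigma<0$. Wetting films limit $|\sigma|$ to $\tau(n)$, so $\sigma=\tau(n)$ means complete wetting by the melt and $\sigma=-\tau(n)$ complete wetting by the crystal.

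We use three standard facts \cite{Maggi}. First, $F_\lambda$ is submodular:
\begin{equation}
F_\lambda(E\cup E')+F_\lambda(E\cap E')\le F_\lambda(E)+F_\lambda(E').
\label{sub}
\end{equation}
Second, $I(E)$ has area at least $c|E|^{2/3}$ when $|E|\le|\Omega|/2$, with $c>0$ depending only on $\Omega$. Third, sets of bounded energy are compact for the distance $|E\triangle E'|$, and $F_\lambda$ is lower semicontinuous. (For the wall term, approximate $\sigma$ in the mean by $\eta\cdot n$, with a smooth field obeying $\eta\cdot\nu\le\tau(\nu)$ for all $\nu$, and apply Gauss's theorem.) Minimizers therefore exist, and their limits are minimizers.

We call a particle \emph{fully reversible} if it has two properties. At each drive there is a single minimizer $M_\lambda$, which passes continuously from $\emptyset$ to $\Omega$ as $\lambda$ goes from $-\infty$ to $\infty$. Moreover, at each drive every configuration is joined to $M_\lambda$ by a continuous path on which $F_\lambda$ decreases. Such a particle never needs to nucleate a phase over a barrier.

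\emph{If $\sigma$ takes only one sign, no shape is fully reversible.} Indeed, for $\sigma\ge0$ and small $|E|>0$,
\begin{equation}
F_\lambda(E)\ge c\tau_0|E|^{2/3}-\lambda|E|>0=F_\lambda(\emptyset).
\end{equation}
The melt is thus a strict local minimum even when $\lambda$ is so large that $F_\lambda(\Omega)<0$. For $\sigma\le0$ we exchange the phases. The same bound holds for any bounded nonuniform drive, so shaping the beam cannot help.

Our main result is the converse. Let $\Omega$ be convex, and let the plane $z=0$ cut it along a section $D$ into an upper part $\Omega_+$ and a lower part $\Omega_-$. Suppose that each part lies in a finite cone $C_\pm$ with base $D$ and apex $p_\pm$. Let $\xi$ be a vector such that $\xi\cdot\nu\le\tau(\nu)$ for all unit $\nu$, with equality exactly at $\nu=e_z$. If $e_z$ is a direction of least tension, $\xi=\tau_0e_z$ always serves. If the equilibrium crystal shape is smooth, the Cahn--Hoffman vector \cite{Hoffman} serves for any orientation. We require the following of the wall.

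(a) Where it coincides with the side of a cone, $\sigma$ is constant along each generator, with $\sigma>\xi\cdot n$ above $D$ and $\sigma<\xi\cdot n$ below $D$.

(b) Everywhere else it is completely wetted, by the melt above $D$ and by the crystal below $D$.

The lower part may be absent. In that case $D$ is a flat substrate with $\sigma=-\tau(e_z)$.

\emph{Every such particle is fully reversible. With the origin at $p_+$ and $X_\lambda=C_+\setminus M_\lambda$, its equilibrium states obey}
\begin{equation}
\frac{\lambda}{\mu}\,X_\lambda\subset X_\mu\subset X_\lambda ,\qquad 0<\lambda\le\mu .
\label{main}
\end{equation}
\emph{For negative drives the same holds with the phases and the two cones exchanged.}

To see that this is a converse, take any two materials with constant wall energies $\sigma_+>0>\sigma_-$. Form a circular double cone of half-angle $\omega$, with one material on each half and its axis along a direction of least tension. Condition (a) holds as soon as
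\begin{equation}
\tau_0\sin\omega<\min(\sigma_+,|\sigma_-|),
\end{equation}
which can always be arranged. Hence \emph{a set of wall materials can enclose a fully reversible particle if and only if it contains one with $\sigma>0$ and one with $\sigma<0$}. The result also covers shapes that form more naturally. One is a droplet filling a conical pit that weakly prefers the solid, with a shallow surface-melting dome on top. Another is a surface-melting droplet on a flat substrate wetted by the crystal.

The proof has four steps. The first is a familiar ordering argument \cite{Alter}. Let $M$ and $M'$ be any minimizers at drives $\lambda<\mu$. Add the inequalities $F_\lambda(M)\le F_\lambda(M\cap M')$ and $F_\mu(M')\le F_\mu(M\cup M')$, and apply Eq.~(\ref{sub}) to the surface terms. This leaves $(\mu-\lambda)|M\setminus M'|\le0$, so $M\subset M'$.

In the second step we find the state at zero drive. The flux of the constant vector $\xi$ out of $E$ vanishes, and therefore
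\begin{equation}
F_0(E)=\int_{I(E)}[\tau(\nu)-\xi\cdot\nu]\,dA+\int_{W(E)}[\sigma-\xi\cdot n]\,dA .
\end{equation}
The first integrand is non-negative. By (a) and (b), the second is non-negative on the upper wall and non-positive on the lower wall, and it vanishes only where $n=\pm e_z$. Thus $E=\Omega_-$ minimizes both terms. Any other minimizer must have $\nu=e_z$ almost everywhere on its interface. In a convex body this means that it is the part of $\Omega$ below a horizontal plane. Moving that plane from $z=0$ through the particle either adds wall on which the integrand is positive or removes wall on which it is negative. Hence $M_0=\Omega_-$ is unique.

The third step excludes jumps at $\lambda>0$ by a dilation, a device known from the study of surfaces of prescribed curvature \cite{Serrin}. By the first two steps every minimizer $M$ contains $\Omega_-$. It is therefore described by $X=C_+\setminus M$, which consists of the liquid together with the fixed region $N=C_+\setminus\Omega_+$. Place the origin at $p_+$. A segment from $p_+$ to $D$ that has entered the convex set $\Omega_+$ cannot leave it before reaching $D$. Consequently, for $0<s<1$,
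\begin{equation}
sN\subset N,\qquad sC_+\subset C_+ .
\label{star}
\end{equation}
Let $S$ be the side of $C_+$. Extend $\sigma$ as a constant along each generator, taking zero on generators that contain no wall. Then $F_\lambda(M)$ differs by a constant from
\begin{equation}
H_\lambda(X)=\int_{\partial X\setminus S}\tau(\nu)\,dA-\int_{\partial X\cap S}\sigma\,dA+\lambda|X| .
\end{equation}
Condition (b) enters here. Solid touching the wall inside $C_+$ costs $\tau(n)$, exactly as if $N$ were liquid. Likewise, liquid touching a flat substrate costs $\tau(e_z)$, exactly as if the substrate were solid. So $X$ minimizes $H_\lambda$ subject to $N\subset X\subset C_+$.

Both surface terms scale as $s^2$, which gives $H_{\lambda/s}(sX)=s^2H_\lambda(X)$. Hence $Y=sX$ minimizes $H_{\lambda/s}$ subject to $sN\subset Y\subset sC_+$. Now let $X'$ be any minimizer at a drive $\mu\ge\lambda$, and choose $s<\lambda/\mu$. By Eq.~(\ref{star}), $X'\cup Y$ is admissible in the problem solved by $X'$, and $X'\cap Y$ is admissible in the problem solved by $Y$. Thus
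\begin{equation}
H_\mu(X')+H_{\lambda/s}(Y)\le H_\mu(X'\cup Y)+H_{\lambda/s}(X'\cap Y).
\end{equation}
The surface terms are submodular, so $(\lambda/s-\mu)|Y\setminus X'|\le0$, that is, $sX\subset X'$. Letting $s$ rise to $\lambda/\mu$ gives the first inclusion of Eq.~(\ref{main}). For $\mu=\lambda$ it says that any two minimizers contain each other, which proves uniqueness. The second inclusion is the first step. In particular
\begin{equation}
(\lambda/\mu)^3|X_\lambda|\le|X_\mu|\le|X_\lambda| ,
\end{equation}
so a small relative change of drive moves only a small volume, even if the crystal is faceted.

Negative drives follow by exchanging the phases and inverting space through a point of $D$. If the lower part is absent, the first step gives $M_\lambda=\emptyset$ for $\lambda<0$. Continuity at $\lambda=0$ follows from compactness and the uniqueness of $M_0$. Finally, comparison with the pure phases bounds the minority volume, $|\Omega\setminus M_\lambda|$ for $\lambda>0$ or $|M_\lambda|$ for $\lambda<0$, by $|\lambda|^{-1}\int|\sigma|\,dA$. The states $M_\lambda$ therefore sweep continuously from $\emptyset$ to $\Omega$.

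The fourth step removes all metastable states. For any set $A$, Eq.~(\ref{sub}) and the minimality of $M_\mu$ show that neither $A\cap M_\mu$ nor $A\cup M_\mu$ has a larger $F_\mu$ than $A$. Since $F_\lambda(A)=F_\mu(A)+(\mu-\lambda)|A|$,
\begin{align}
F_\lambda(A\cap M_\mu)&\le F_\lambda(A)-(\mu-\lambda)|A\setminus M_\mu| ,\label{down}\\
F_\lambda(A\cup M_\mu)&\le F_\lambda(A)-(\lambda-\mu)|M_\mu\setminus A| .\label{up}
\end{align}
Start from any $E$ and follow $E\cap M_\mu$ while $\mu$ falls from $\infty$ to $\lambda$. Because the $M_\mu$ are nested, Eq.~(\ref{down}) applies with $A$ equal to any earlier state of this path. The free energy therefore falls whenever the state changes. Next follow $(E\cap M_\lambda)\cup M_\mu$ while $\mu$ rises from $-\infty$ to $\lambda$, using Eq.~(\ref{up}) in the same way. The path is continuous and ends at $M_\lambda$. This completes the proof.

The result is stable against wall defects. Suppose that $\sigma$ departs from (a) and (b) by $\delta\sigma$, as it does on a blunt tip that is only partly wetted. Differences in free energy then change by at most $\int|\delta\sigma|\,dA$. Joining both a given state and the new minimizer to the old $M_\lambda$ by the paths above shows that no barrier exceeds this amount.

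For isotropic tension the response of a supported droplet can be written down. Let it be a spherical cap of base radius $a$ and angle $\Theta\le\pi/2$, with its dome wetted by the melt and its base by the crystal. The caps through its rim, of angles $0\le\psi\le\Theta$, are those of the free-growth model \cite{Greer}, and they fill $\Omega$. Their upward unit normal $\zeta$ has divergence $2\sin\psi/a$, and $\sigma=\tau\zeta\cdot n$ on the whole wall. Gauss's theorem gives
\begin{equation}
F_\lambda(E)\ge\int_E\Big(\frac{2\tau\sin\psi}{a}-\lambda\Big)dV ,
\end{equation}
with equality for each cap. The right side is least when $E$ is exactly the region where the integrand is negative. For $0\le\lambda\le2\tau\sin\Theta/a$ the solid fraction is therefore
\begin{equation}
\phi=\frac{t(3+t^2)}{t_\Theta(3+t_\Theta^2)},\qquad \sin\psi=\frac{\lambda a}{2\tau},
\label{phi}
\end{equation}
where $t=\tan(\psi/2)$ and $t_\Theta=\tan(\Theta/2)$. Outside this window the particle is a pure phase. The fourth step needs only a continuous nested family of minimizers, so the hemisphere is fully reversible too.

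If the only wall available is one wetted by the melt, as in the shell picture of Ref.~\cite{Pochon}, full reversibility is impossible. One can nevertheless come arbitrarily close to the full range. Take $\tau$ isotropic, and let $\Omega$ be the convex hull of a ball $B$ of radius $R$ and an outside point, at which it has half-angle $\omega$. Let $B_r$ be the ball of radius $r\le R$ inscribed in the cone. The caps of these balls that face the apex fill $\Omega\setminus B$. Their outward normal has divergence $2/r$ and equals $n$ on the conical wall. For $E\supset B$, Gauss's theorem gives
\begin{equation}
F_\lambda(E)-F_\lambda(B)\ge\int_{E\setminus B}(2\tau/r-\lambda)\,dV .
\end{equation}
For $\lambda>2\tau/R$, the unique minimizer among such sets is thus the convex hull $K_\lambda$ of $B$ and $B_{2\tau/\lambda}$, for which equality holds. For general $E$, Eq.~(\ref{sub}) gives
\begin{equation}
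F_\lambda(E)\ge F_\lambda(E\cup B)+[F_\lambda(E\cap B)-F_\lambda(B)] .
\end{equation}
By the isoperimetric inequality, $F_\lambda(E\cap B)\ge\tau(36\pi v^2)^{1/3}-\lambda v$ with $v=|E\cap B|$. At $v=|B|$ this bound equals $F_\lambda(B)$ and has slope $2\tau/R-\lambda<0$. The bracket is therefore positive whenever $|B\setminus E|$ is small and nonzero, and $K_\lambda$ is a strict local minimum against all perturbations. Since $|\Omega|=\pi R^3(1+\sin\omega)^2/(3\sin\omega)$, the melt fraction on this stable branch runs continuously from zero to
\begin{equation}
\Big(\frac{1-\sin\omega}{1+\sin\omega}\Big)^2 .
\end{equation}
This is 70\% for $\omega=5^\circ$, and it tends to 100\% as $\omega\to0$.

Gallium has several solid phases, its interfaces have a finite width, and a beam is attenuated with depth. For supported particles, the absence of barriers survives all three complications in a Landau description. Let an order parameter $0\le u\le1$ have the free energy
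\begin{equation}
\Phi(u)=\int_U[g(\nabla u)+V(u)+h(z)u]\,d^3x .
\end{equation}
Here $g$ is convex with quadratic growth. The potential $V$ is any continuous function, for instance one with wells for the liquid, $\beta$ and $\gamma$ phases in that order. The continuous non-decreasing function $h$ represents excitation from above. Completely wetted walls are represented by bounds $u_-\le u\le u_+$. The functions $u_\pm$ are Lipschitz and non-increasing in $z$, equal 1 far below and 0 far above, and differ only in the bounded region $U$. Smoothed profiles of the bare substrate, and of the substrate carrying a particle without overhangs, have these properties.

We adapt the sliding method of Berestycki and Nirenberg \cite{BN}. Write $u^\ell(x)=u(x-\ell e_z)$. Let $m$ be a minimizer, $v$ any admissible profile, and $\ell>0$. Because $u_\pm$ are monotone, both $\min(v,m^\ell)$ and $w=\max(m,v^{-\ell})$ are admissible. The first differs from $v$ on the set $\{v>m^\ell\}$, and the second differs from $m$ on a translate of that set. Changing variables gives
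\begin{multline}
\Phi(v)-\Phi(\min(v,m^\ell))=\Phi(w)-\Phi(m)\\
+\int[h(z)-h(z-\ell)]\,(v-m^\ell)_+\,d^3x\ \ge0 .
\label{slide}
\end{multline}
If $h$ is strictly increasing, taking $v$ to be any minimizer forces $v\le m^\ell$ for all $\ell>0$. Then $m$ is non-increasing in $z$ and unique, so by compactness it depends continuously on $V$ and $h$. For other $h$, including $h=0$, we choose a monotone minimizer as a limit of those for $h+\epsilon z$. Now start from any $u$ and follow $\min(u,m^\ell)$ as $\ell$ falls from a large value to zero. By Eq.~(\ref{slide}), applied to the earlier states of the path, $\Phi$ never rises. The symmetric operation, taking the maximum with $m^{-\ell}$, then completes a path to $m$ that is continuous in the mean square. In this model no phase can be lost behind a barrier, whereas the $\gamma$ phase in Ref.~\cite{Pochon} did not return after the first cycle.

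We can estimate the scales for $\beta$-gallium. A melt-wetted sphere of diameter $d$ melts in equilibrium at $\lambda=6\tau/d$. If the depression of 600 K\,nm$/d$ used in Ref.~\cite{Pochon} is read in this way, then $\tau T_m/L=100$ K\,nm. With $T_m=257$ K and $L\approx2.4\times10^8$ J\,m$^{-3}$ \cite{Defrain}, a 100 nm sphere at its melting point faces a freezing barrier of $4\pi\tau d^2/27\approx10^5k_BT$. A hemisphere of the same volume ($a=63$ nm) on a crystal-wetted substrate faces none. By Eq.~(\ref{phi}) it passes from all solid to all liquid within $\Delta T=3.2$ K, less than the 4 K of beam heating considered in Ref.~\cite{Pochon}. The heat required, almost all of it latent, is $Q\approx0.13$ pJ.

Suppose that the interface keeps up with the temperature, and that a conductance $G$ links the particle to a bath at the lower edge of the window. An absorbed power $P>G\Delta T$ then completes the melting within a time $Q/(P-G\Delta T)$. For $P\ge2G\Delta T$ the energy used is at most $2Q$, about a quarter of the 1 pJ pulse of Ref.~\cite{Pochon}. These figures are estimates. Our proofs concern the free-energy landscape and do not bound the mobility of the interface, which may be low on facets. They also neglect strain and grain boundaries. The epitaxial core seen on sapphire \cite{Losurdo} suggests that walls preferring solid gallium exist, but condition (a) or (b) would have to be checked for any particular material.

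In conclusion, we have shown that walls of opposite preference are both necessary and, with a suitable shape, sufficient to remove every nucleation barrier from a small particle. Continuous, reversible control of coexistence then extends from a surface shell to the entire volume.

\end{document}
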